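\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}_2(\RR)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Localization at every disorder for models on $\ZZ$\\ with summable sign-changing single-site potentials}
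\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study alloy-type Schr\"odinger operators on $\ZZ$ whose coupling constants have a bounded density of compact support. The single-site potential $u$ may change sign and may have infinite support. It is only assumed to be summable, with $\ln|\hat u|$ integrable. At every disorder we prove that the spectrum is pure point with exponentially decaying eigenfunctions. We also prove exponential decay of all fractional moments of order $s<1$ of Green's function, and dynamical localization in expectation, away from a compact set of energies of measure zero. This set is empty if $u$ decays exponentially, and in particular if $u$ has finite support.
\end{abstract}

\section{Introduction}

A one-dimensional lattice Schr\"odinger operator with independent, identically distributed potential values is localized however weak the disorder is. Much less is known when the values are correlated. A basic test case is the discrete alloy-type potential $V_\omega(x)=\sum_k\omega_ku(x-k)$, where the coupling constants $\omega_k$ are independent and $u$ is a fixed single-site potential. Two features of $u$ obstruct the usual proofs. If $u$ changes sign, the operator is not monotone in the coupling constants. If $u$ has infinite support, distant regions are not independent.

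Elgart, Tautenhahn and Veseli\'c \cite{ETV10} adapted the fractional moment method of Aizenman and Molchanov \cite{AM} to the first difficulty. For $u$ supported in $n$ consecutive sites and for large disorder, they proved that $\EE|G_\omega(z;x,y)|^{s/n}$, $s<1$, decays exponentially in $|x-y|$, and they deduced spectral localization.

In this paper we treat both difficulties at once and at every disorder. For coupling constants with a bounded density of compact support, we show that the bound of \cite{ETV10} holds without any largeness assumption and with any exponent $s<1$ in place of $s/n$. More generally, we allow every summable $u$ that satisfies the Szeg\H{o} condition $\int\ln|\hat u|>-\infty$. No rate of decay is required, and the mean of $u$ may vanish. In this generality the bound holds away from the zeros of the Lyapunov exponent. We show that these zeros carry no spectral weight, so the whole spectrum is pure point.

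We now compare this with earlier work, starting with results that hold in all dimensions. Fractional moment bounds for finitely supported $u$ were obtained in \cite{ETV11} under a sign condition at the boundary of the support. Elgart, Shamis and Sodin \cite{ESS} removed that condition; they work at large disorder, with an exponent that decreases with the size of the support. Kr\"uger \cite{Kr} and Leonhardt, Peyerimhoff, Tautenhahn and Veseli\'c \cite{LPTV} proved localization at large disorder for exponentially decaying $u$ by multiscale analysis. Both papers discuss the possibility of weakening the decay assumption. Sufficiently fast polynomial decay was treated near band edges, for single-site potentials of fixed sign, in \cite{KSS}. Wegner estimates for summable $u$ with non-zero mean are due to Veseli\'c \cite{Ve}.

In one dimension and at arbitrary disorder, the closest result is that of Damanik, Gorodetski and Kleptsyn \cite{DGK}. They consider any bounded, non-constant function of finitely many independent variables. They prove spectral localization, and almost sure dynamical localization away from a finite set of energies. They also remark that the finite range of dependence should be unnecessary. Avila, Damanik and Zhang \cite{ADZ} treat H\"older continuous functions on subshifts of finite type, which for an alloy-type potential corresponds to exponential decay of $u$ and finitely many values of $\omega_0$. For continuum models with compactly supported single-site potentials see \cite{St}.

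There is also the classical combination of Kotani theory with rank-one spectral averaging \cite{Si,SW}. It yields pure point spectrum when neighbouring potential values have a sufficiently regular conditional distribution given all the others. This holds for some alloy-type potentials, but it already fails for $u=\delta_0-\delta_1$, where $V_\omega(0)$ is a function of the remaining values. To our knowledge, localization under a mere summability assumption of the present kind has not been proved before, even at large disorder.

Our main tool is a comparison inequality, Proposition~\ref{p:comp}. On an interval of length $n$ it replaces $V_\omega$ by an arbitrary background plus a small \emph{independent} Gaussian potential. The price is a factor $\ee^{\eps n}$, with $\eps$ as small as we like. We apply it to the ratio of the determinants at $z+\ii\beta$ and at $z$, and obtain large deviation estimates that are uniform up to the real axis. A positive Lyapunov exponent then absorbs the factor $\ee^{\eps n}$. No decoupling of distant regions and no induction on scales is needed. A separate argument, based on the spectral shift function, shows that the density of states measure is absolutely continuous.

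\section{Model and results}

We consider the operator $H_\omega=-\Delta+V_\omega$ on $\ell^2(\ZZ)$, where
\[
(\Delta\psi)(x)=\psi(x+1)+\psi(x-1),\qquad V_\omega(x)=\sum_{k\in\ZZ}\omega_k\,u(x-k).
\]
The following two assumptions are in force throughout the paper.
\begin{itemize}
\item[$(\mathcal A_1)$] The $\omega_k$ are i.\,i.\,d.\ with a density $\rho\in L^\infty(\RR)$ supported in $[-R,R]$.
\item[$(\mathcal A_2)$] $u\in\ell^1(\ZZ;\RR)$, and $\hat u(\theta)=\sum_ku(k)\ee^{\ii k\theta}$ satisfies
\[
\cM:=\exp\Bigl(\frac1{2\pi}\int_0^{2\pi}\ln|\hat u(\theta)|\,\dd\theta\Bigr)>0 .
\]
\end{itemize}
Both are preserved if $V_\omega$ is multiplied by a non-zero constant, so they do not restrict the disorder.

For $\Gamma\subset\ZZ$ we write $H_\Gamma$ for the restriction of $H_\omega$ to $\ell^2(\Gamma)$, and we put $G_\Gamma(z;x,y)=\langle\delta_x,(H_\Gamma-z)^{-1}\delta_y\rangle$. Intervals in $\ZZ$ may be finite or infinite, but $\Lambda$ always denotes a finite one. The density of states measure $N$ and the Lyapunov exponent $\gamma$ are given by
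\[
N(B)=\EE\langle\delta_0,\mathbf 1_B(H_\omega)\delta_0\rangle,\qquad \gamma(z)=\int\ln|t-z|\,\dd N(t).
\]
By the Thouless formula, $\gamma$ is the growth rate of the transfer matrices, so $\gamma\ge0$. For this and other basic facts on ergodic operators see \cite{AW,DF}. The set of \emph{exceptional energies} is
\[
\cE=\{E\in\RR:\gamma(E)=0\}.
\]
Our results are the following.

\begin{theorem}\label{t:fm}
Let $I\subset\RR\setminus\cE$ be closed in $\RR$ and let $s\in(0,1)$. There are $C,\mu\in(0,\infty)$ such that
\begin{equation}\label{e:fm}
\EE\bigl\{|G_\Gamma(z;x,y)|^s\bigr\}\le C\ee^{-\mu|x-y|}
\end{equation}
for all intervals $\Gamma\subset\ZZ$, all $x,y\in\Gamma$ and all $z\in\CC\setminus\RR$ with $\re z\in I$.
\end{theorem}

\begin{theorem}\label{t:exc}
The function $\gamma$ is continuous on $\RR$, the measure $N$ is absolutely continuous, and $\cE$ is a compact set of Lebesgue measure zero. Moreover, $\cE$ is empty in each of the following cases:
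\begin{enumerate}[(a)]
\item $|u(k)|\le C\ee^{-\alpha|k|}$ for some $C,\alpha>0$;
\item $\hat u$ has no zeros and $\rho$ has bounded variation;
\item $16R\|\rho\|_\infty^2\|u\|_1^3<\cM^4$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:loc}
Almost surely, $H_\omega$ has pure point spectrum and all its eigenfunctions decay exponentially. If $I\subset\RR\setminus\cE$ is closed in $\RR$, there are $C,\mu\in(0,\infty)$ such that
\begin{equation}\label{e:dyn}
\EE\Bigl\{\sup_{|f|\le\mathbf 1_I}|\langle\delta_x,f(H_\omega)\delta_y\rangle|\Bigr\}\le C\ee^{-\mu|x-y|}\qquad(x,y\in\ZZ).
\end{equation}
The supremum is over Borel functions, and so it includes $f(E)=\ee^{-\ii tE}\mathbf 1_I(E)$ for all $t\in\RR$.
\end{theorem}

When $\cE$ is empty one may take $I=\RR$ in Ineq.~\eqref{e:fm} and \eqref{e:dyn}. This is the case for every finitely supported $u\ne0$ and every density satisfying $(\mathcal A_1)$.

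Sections~\ref{s:av} and \ref{s:ap} contain the finite volume estimates, and Theorem~\ref{t:fm} is proved in Section~\ref{s:exp}. The first sentence of Theorem~\ref{t:exc} is proved in Section~\ref{s:exc}, and cases (a)--(c) in Appendix~\ref{s:pos}. Theorem~\ref{t:loc} is proved in Section~\ref{s:loc}.

\begin{remark}
\begin{enumerate}[(i)]
\item Assumption $(\mathcal A_2)$ holds for every non-zero summable $u$ that vanishes, or decays exponentially, in at least one direction. Indeed, $\hat u$ is then the boundary value of a bounded holomorphic function on an annulus. It also holds for $(1+|k|)^{-\alpha}$ and $(-1)^k(1+|k|)^{-\alpha}$ with any $\alpha>1$, whose Fourier transforms are positive by convexity. Finally, it is preserved under convolution, for instance with $\delta_0-\delta_1$.
\item Replacing $\omega_k$ by $\lambda\omega_k$ divides $R\|\rho\|_\infty^2$ by $\lambda$. Thus (c) holds at large disorder for every $u$ satisfying $(\mathcal A_2)$.
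\item We do not know whether $\cE$ can be non-empty under $(\mathcal A_1)$ and $(\mathcal A_2)$.
\item Some earlier results are more general in other directions. The papers \cite{ESS,Kr,LPTV} cover higher dimensions, and \cite{DGK} covers singular distributions and non-linear dependence. Compact support of $\rho$ is assumed in the localization theorem of \cite{ETV10}, but some of the large disorder moment bounds there and in \cite{ESS} do not need it.
\end{enumerate}
\end{remark}

Below, $C$ and $c$ denote positive constants that may change from line to line. They may depend on $u$, $\rho$ and the parameters fixed in the statement at hand, but not on intervals in $\ZZ$, lattice sites or the spectral parameter.

\section{Averaging over the correlated potential}\label{s:av}

Let $\Lambda$ have $n$ sites and put $y_k=(u(x-k))_{x\in\Lambda}\in\RR^\Lambda$, so that $V_\omega|_\Lambda=\sum_k\omega_ky_k$. For $M\subset\ZZ$ let
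\[
T_M=\sum_{k\in M}y_ky_k^{\mathsf T},\qquad T=T_\ZZ .
\]
For $J\subset\ZZ$ with $|J|=n$ let $d_J=|\det(y_k)_{k\in J}|$. By the Cauchy--Binet formula, for $a_k\ge0$ such that the series converges,
\begin{equation}\label{e:cb}
\det\Bigl(\sum_ka_ky_ky_k^{\mathsf T}\Bigr)=\sum_{|J|=n}d_J^2\prod_{k\in J}a_k .
\end{equation}
For $\kappa>0$ put $\chi(\kappa)=\frac1{2\pi}\int_0^{2\pi}\ln(1+\kappa|\hat u|^{-2})\,\dd\theta$. By $(\mathcal A_2)$ and dominated convergence, $\chi(\kappa)\to0$ as $\kappa\to0$.

The first part of the next lemma is a classical estimate for Toeplitz determinants. The second part says that $2n$ suitably chosen coupling constants account for almost all of $\det T$.

\begin{lemma}\label{l:toep}
\begin{enumerate}[(i)]
\item We have $\det T\ge\cM^{2n}$ and $\det(T+\kappa)\le\ee^{n\chi(\kappa)}\det T$.
\item For every $\eps>0$ there is $c>0$ with the following property. For every $\Lambda$ there is a set $M\subset\ZZ$ with $|M|\le2n$ and $\det T_M\ge c\,\ee^{-\eps n}\det T$.
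\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $e_1,\dots,e_n$ be orthonormal eigenvectors of $T$. By Parseval's identity the eigenvalues are $t_j=\frac1{2\pi}\int|\hat u|^2|\hat e_j|^2>0$, and $\sum_j|\hat e_j(\theta)|^2=n$ for every $\theta$. For convex $f$, Jensen's inequality therefore gives $\sum_jf(t_j)\le\frac n{2\pi}\int f(|\hat u|^2)$. Take $f(t)=-\ln t$ and $f(t)=\ln(1+\kappa/t)$.

(ii) Put $p_k=1$ for $k\in\Lambda$ and $p_k=\|y_k\|_1/\|u\|_1\in[0,1]$ for $k\notin\Lambda$. Then
\[
r_n:=\sum_{k\notin\Lambda}p_k=\frac1{\|u\|_1}\sum_{j\in\ZZ}|u(j)|\min\{|j|,n\}=o(n).
\]
Let $T^\pm=\sum_kp_k^{\pm1}y_ky_k^{\mathsf T}$, where terms with $y_k=0$ are omitted. We have $T^-\le T+Q$ with $Q=\sum_{k\notin\Lambda}p_k^{-1}y_ky_k^{\mathsf T}$, and $\Tr Q\le\|u\|_1^2r_n$. Choose $\kappa$ with $\chi(\kappa)\le\eps/4$. By (i), for large $n$,
\[
\det T^-\le\det(T+\kappa+Q)\le\ee^{\Tr Q/\kappa}\det(T+\kappa)\le\ee^{\eps n/2}\det T .
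\]
Eq.~\eqref{e:cb} and the Cauchy--Schwarz inequality give $(\det T)^2\le\det T^+\det T^-$. Hence $\det T^+\ge\ee^{-\eps n/2}\det T$.

Now choose $M$ at random, including each $k$ independently with probability $p_k$. By Eq.~\eqref{e:cb} the mean of $\det T_M$ is $\det T^+$. We always have $\det T_M\le\det T$, and the event $|M|>2n$ has probability at most $r_n^n/n!\le(\ee r_n/n)^n$. So the sets with $|M|\le2n$ contribute at least
\[
\bigl(\ee^{-\eps n/2}-(\ee r_n/n)^n\bigr)\det T
\]
to the mean. For large $n$ this exceeds $\ee^{-\eps n}\det T$, and one of these sets is as required. For the finitely many remaining $n$, take $M=J$ with $d_J\ne0$, use translation invariance and adjust $c$.
\end{proof}

\begin{lemma}\label{l:dens}
The vector $V_\omega|_\Lambda$ has a density bounded by $C_*^{|\Lambda|}$, where $C_*=\|\rho\|_\infty\|u\|_1/\cM^2$.
\end{lemma}

\begin{proof}
Expanding the determinants gives $\sum_Jd_J\le\|u\|_1^n$, while $\sum_Jd_J^2=\det T\ge\cM^{2n}$. So some $J$ has $d_J\ge(\cM^2/\|u\|_1)^n$. Conditionally on $(\omega_k)_{k\notin J}$, the density of $V_\omega|_\Lambda$ is at most $\|\rho\|_\infty^n/d_J$.
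\end{proof}

The loss $C_*^{|\Lambda|}$ is acceptable only at large disorder. The next proposition reduces it to $\ee^{\eps|\Lambda|}$. We write $\xi$ for a standard Gaussian vector in $\RR^\Lambda$ and $\EE_\xi$ for the corresponding expectation.

\begin{proposition}\label{p:comp}
For $p>1$ and $\eps>0$ there are $C,\eta>0$ such that for every $\Lambda$ and every Borel function $F\colon\RR^\Lambda\to[0,\infty]$,
\[
\EE\{F(V_\omega|_\Lambda)\}\le C\ee^{\eps|\Lambda|}\sup_{w\in\RR^\Lambda}\bigl(\EE_\xi\{F(w+\eta\xi)^p\}\bigr)^{1/p}.
\]
\end{proposition}

\begin{proof}
We first approximate $\rho$ by a density with a Gaussian component. Let $q=p/(p-1)$, let $h$ be the uniform density on $[-R-1,R+1]$, and let $\varphi_\sigma$ be the centred Gaussian density of variance $\sigma^2$. For $\tau,\sigma\in(0,1)$ put
\[
\tilde\rho=\bigl((1-\tau)\rho+\tau h\bigr)*\varphi_\sigma .
\]
On $[-R,R]$ we have $\tilde\rho\ge\tau/(4R+4)$. As $\sigma\to0$, $\tilde\rho$ converges almost everywhere to a function that is at least $(1-\tau)\rho$. By dominated convergence,
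\[
\limsup_{\sigma\to0}\int\rho^q\tilde\rho^{1-q}\le(1-\tau)^{1-q}.
\]
We fix $\tau$ and then $\sigma$ so that $\int\rho^q\tilde\rho^{1-q}\le\ee^{\eps/3}$.

Take $M$ from Lemma~\ref{l:toep}(ii), applied with $\eps/3$. Let $\tilde\EE$ refer to the product measure in which $\omega_k$ has density $\tilde\rho$ for $k\in M$ and density $\rho$ otherwise. Since $|M|\le2n$, H\"older's inequality gives
\begin{equation}\label{e:hold}
\EE\{F(V_\omega|_\Lambda)\}\le\ee^{2\eps n/3}\bigl(\tilde\EE\{F(V_\omega|_\Lambda)^p\}\bigr)^{1/p}.
\end{equation}
Under the new measure, $V_\omega|_\Lambda$ has the law of $W+X$, where $W$ and $X$ are independent and $X$ is centred Gaussian with covariance $\sigma^2T_M$.

Choose $\kappa$ with $\chi(\kappa)\le\eps/3$ and put $\eta=\sigma\sqrt\kappa$. With $\xi$ independent of $(W,X)$, the vector $X+\eta\xi$ has covariance $\sigma^2(T_M+\kappa)$. Since $T_M^{-1}\ge(T_M+\kappa)^{-1}$, the density of $X$ is pointwise at most the density of $X+\eta\xi$ times
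\[
\Bigl(\frac{\det(T_M+\kappa)}{\det T_M}\Bigr)^{1/2}\le\Bigl(\frac{\det(T+\kappa)}{\det T_M}\Bigr)^{1/2}\le C\ee^{\eps n/3}.
\]
Conditioning on $W+X$ we obtain
\[
\tilde\EE\{F(V_\omega|_\Lambda)^p\}\le C\ee^{\eps n/3}\sup_w\EE_\xi\{F(w+\eta\xi)^p\}.
\]
Insert this in Ineq.~\eqref{e:hold}.
\end{proof}

\section{Apriori bounds and large deviations}\label{s:ap}

We use two standard estimates for the operator $-\Delta+w+\eta\xi$ on $\ell^2(\Lambda)$. Both are uniform in $w$. The first is the bound $\EE_\xi|G_\Lambda(z;x,y)|^t\le C_t\eta^{-t}$ for $t\in(0,1)$ \cite{AM}, \cite[Chapter~8]{AW}. The second is Wegner's estimate: the probability of an eigenvalue in an interval of length $t$ is at most $C|\Lambda|t/\eta$ \cite[Chapter~4]{AW}.

\begin{lemma}\label{l:ap}
Let $\eps>0$ and $s\in(0,1)$.
\begin{enumerate}[(i)]
\item For all $\Lambda$, $x,y\in\Lambda$ and $z\in\CC\setminus\RR$ we have $\EE\{|G_\Lambda(z;x,y)|^s\}\le C\ee^{\eps|\Lambda|}$.
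\item For all disjoint intervals $\Lambda_1,\Lambda_2\subset\Lambda$ and all $t>0$ we have
\[
\PP\{\dist(\spec H_{\Lambda_1},\spec H_{\Lambda_2})\le t\}\le C\ee^{\eps|\Lambda|}t^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply Proposition~\ref{p:comp} with $1<p<1/s$. For (ii), apply it with $p=2$ and $\eps/2$ to the indicator function of the event. With the potential $w+\eta\xi$ the two restrictions are independent, so Wegner's estimate bounds the probability of the event by $C|\Lambda|^2t/\eta$.
\end{proof}

For finite $Y\subset\ZZ$ let $D_Y(z)=\det(H_Y-z)$, with $D_\emptyset=1$. As in \cite{ETV10}, we average determinants. The bound on principal minors in the next proof is a fractional counterpart of the estimates of Minami type in \cite{GV}.

\begin{lemma}\label{l:ratio}
For every $\eps>0$ there are $C,\beta>0$ such that for all $\Lambda$ and all $z$ with $\im z>0$,
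\[
\EE\Bigl\{\Bigl|\frac{D_\Lambda(z+\ii\beta)}{D_\Lambda(z)}\Bigr|^{1/4}\Bigr\}\le C\ee^{\eps|\Lambda|}.
\]
\end{lemma}

\begin{proof}
Take $\eta$ from Proposition~\ref{p:comp} for $p=2$ and $\eps/2$, and consider the potential $w+\eta\xi$. We have
\[
\frac{D_\Lambda(z+\ii\beta)}{D_\Lambda(z)}=\sum_{X\subset\Lambda}(-\ii\beta)^{|X|}\frac{D_{\Lambda\setminus X}(z)}{D_\Lambda(z)} .
\]
For $X=\{x_1,\dots,x_l\}$ put $Y_j=\Lambda\setminus\{x_1,\dots,x_j\}$. By the Schur complement formula,
\[
\frac{D_{\Lambda\setminus X}(z)}{D_\Lambda(z)}=\prod_{j=1}^l\frac{D_{Y_j}(z)}{D_{Y_{j-1}}(z)}=\prod_{j=1}^l\frac1{\eta\xi_{x_j}-a_j},
\]
where $a_j\in\CC$ does not depend on $\xi_{x_1},\dots,\xi_{x_j}$. There is an absolute constant $C_0$ such that $\EE_\xi|\eta\xi_x-a|^{-1/2}\le C_0\eta^{-1/2}$ for all $a\in\CC$. We integrate over $\xi_{x_1},\dots,\xi_{x_l}$ in this order, and then sum over $X$ using the subadditivity of the square root. This gives
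\[
\EE_\xi\Bigl\{\Bigl|\frac{D_\Lambda(z+\ii\beta)}{D_\Lambda(z)}\Bigr|^{1/2}\Bigr\}\le\bigl(1+C_0\sqrt{\beta/\eta}\bigr)^{|\Lambda|}.
\]
Choose $\beta$ with $C_0\sqrt{\beta/\eta}\le\eps$ and apply Proposition~\ref{p:comp}.
\end{proof}

The normalized mean eigenvalue distribution of $H_\Lambda$ converges weakly to $N$, and all spectra lie in a fixed compact interval. By equicontinuity,
\begin{equation}\label{e:mean}
|\Lambda|^{-1}\,\EE\ln|D_\Lambda(z)|\to\gamma(z)\qquad(|\Lambda|\to\infty)
\end{equation}
uniformly on compact subsets of $\{\im z>0\}$. Lemma~\ref{l:ratio} and Jensen's inequality now give, with the same $\eps$ and $\beta$,
\begin{equation}\label{e:gam}
0\le\gamma(z+\ii\beta)-\gamma(z)\le4\eps .
\end{equation}
This holds first for $\im z>0$. It extends to real $z$ because $\gamma(E+\ii\tau)\downarrow\gamma(E)$ as $\tau\downarrow0$, by monotone convergence.

We can now prove a large deviation estimate. Martingale inequalities were used for such estimates in \cite{BS}. Here they are needed only at the fixed distance $\beta$ from the real axis.

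\begin{proposition}\label{p:ldt}
For $\delta>0$ and $b>0$ there are $C,c>0$ such that
\[
\PP\Bigl\{\bigl|\ln|D_{\Lambda'}(z)|-|\Lambda'|\gamma(z)\bigr|>\delta|\Lambda|\Bigr\}\le C\ee^{-c|\Lambda|}
\]
for all intervals $\Lambda'\subset\Lambda$ and all $z$ with $|z|\le b$ and $\im z\ge0$.
\end{proposition}

\begin{proof}
By Fatou's lemma it suffices to treat $\im z>0$. We may assume that $n=|\Lambda|$ is large. Take $\beta$ from Lemma~\ref{l:ratio} for $\eps=\delta/32$ and put $\zeta=z+\ii\beta$. We compare the five quantities
\[
\ln|D_{\Lambda'}(z)|,\quad\ln|D_{\Lambda'}(\zeta)|,\quad\EE\ln|D_{\Lambda'}(\zeta)|,\quad|\Lambda'|\gamma(\zeta),\quad|\Lambda'|\gamma(z),
\]
and show that consecutive ones differ by at most $\delta n/4$ outside an event of probability $C\ee^{-cn}$.

The first quantity is at most the second, since the eigenvalues are real. By Lemma~\ref{l:ratio} and Markov's inequality, their difference exceeds $\delta n/4$ with probability at most $C\ee^{\eps n-\delta n/16}=C\ee^{-\delta n/32}$.

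For the second and third, note that $|G_{\Lambda'}(\zeta;x,x)|\le1/\beta$ implies
\[
\Bigl|\frac{\partial}{\partial\omega_k}\ln|D_{\Lambda'}(\zeta)|\Bigr|\le\frac1\beta\sum_{x\in\Lambda'}|u(x-k)| .
\]
So the oscillations $c_k$ of $\ln|D_{\Lambda'}(\zeta)|$ in the variables $\omega_k$ satisfy $\sum_kc_k^2\le4R^2\|u\|_1^2n/\beta^2$. The bounded differences inequality \cite{McD} bounds the probability of a deviation $t$ from the mean by $2\exp(-2t^2/\sum_kc_k^2)$. It applies to countably many variables by martingale convergence. Take $t=\delta n/4$.

By \eqref{e:mean}, the third and fourth quantities differ by at most $\delta|\Lambda'|/8+C\le\delta n/4$. The last two are compared by Ineq.~\eqref{e:gam}.
\end{proof}

Ineq.~\eqref{e:gam} also shows that $\gamma|_\RR$ is a uniform limit of the continuous functions $\gamma(\cdot+\ii\beta)$. Hence $\gamma$ is continuous on $\RR$. Since $\gamma(E)\to\infty$ as $|E|\to\infty$, the set $\cE$ is compact.

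\section{Exponential decay of Green's function}\label{s:exp}

We write Green's function as a telescoping sum over growing intervals. Each term decays over the full length of its interval, and this compensates for the loss in Lemma~\ref{l:ap}.

\begin{proof}[Proof of Theorem~\ref{t:fm}]
By symmetry we may assume $x\le y$ and $\im z>0$. Let $b=2(2+R\|u\|_1)$, so that $\|H_\Gamma\|\le b/2$. For $|z|\ge b$ the Neumann series gives $|G_\Gamma(z;x,y)|\le2^{-|x-y|}$. So let $|z|\le b$. By continuity of $\gamma$ there is $\gamma_0>0$, depending only on $I$ and the model, such that $\gamma(z)\ge\gamma(\re z)\ge\gamma_0$.

For $\Lambda=[l,r]\cap\ZZ$ and $l\le v\le v'\le r$, Cramer's rule gives
\[
|G_\Lambda(z;v,v')|=\frac{|D_{[l,v-1]}(z)\,D_{[v'+1,r]}(z)|}{|D_\Lambda(z)|}.
\]
Apply Proposition~\ref{p:ldt} with $\delta=\gamma_0/12$ to the three determinants. For each pair $v,v'\in\Lambda$ we obtain
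\begin{equation}\label{e:good}
\PP\bigl\{|G_\Lambda(z;v,v')|>\ee^{-\gamma_0|v-v'|+\gamma_0|\Lambda|/4}\bigr\}\le C\ee^{-c|\Lambda|}.
\end{equation}

For $k\ge0$ let $\Lambda_k=[x-k,y+k]\cap\Gamma$ and $n_k=|\Lambda_k|$. Put
\[
X_0=G_{\Lambda_0}(z;x,y),\qquad X_k=G_{\Lambda_k}(z;x,y)-G_{\Lambda_{k-1}}(z;x,y)\quad(k\ge1).
\]
Since $H_{\Lambda_k}\to H_\Gamma$ strongly, $G_\Gamma(z;x,y)=\sum_kX_k$. If $\Lambda_k=\Lambda_{k-1}$, then $X_k=0$. For all other $k$ we have $n_k\ge y-x+k$, and we consider only these.

For $k\ge1$ the resolvent identity yields
\[
X_k=\sum_{(v,v')}G_{\Lambda_{k-1}}(z;x,v)\,G_{\Lambda_k}(z;v',y).
\]
The sum runs over those of the pairs $(x-k+1,x-k)$ and $(y+k-1,y+k)$ that lie in $\Gamma$. For both pairs,
\[
|x-v|+|v'-y|=y-x+2k-1\ge n_k-2 .
\]
Since also $n_k-2\le n_{k-1}\le n_k$, Ineq.~\eqref{e:good} implies
\begin{equation}\label{e:X}
\PP\bigl\{|X_k|>2\ee^{2\gamma_0}\ee^{-\gamma_0n_k/2}\bigr\}\le C\ee^{-cn_k}.
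\end{equation}
The same bound holds for $k=0$, because $y-x=n_0-1$.

Fix $t\in(s,1)$. Lemma~\ref{l:ap}(i) and the definition of $X_k$ give $\EE|X_k|^t\le C_\eps\ee^{\eps n_k}$ for every $\eps>0$. By Ineq.~\eqref{e:X} and H\"older's inequality,
\[
\EE|X_k|^s\le C\ee^{-s\gamma_0n_k/2}+\bigl(C_\eps\ee^{\eps n_k}\bigr)^{s/t}\bigl(C\ee^{-cn_k}\bigr)^{1-s/t}.
\]
The constant $c$ does not depend on $\eps$. For small $\eps$ the right hand side is therefore at most $C\ee^{-\mu n_k}$ with some $\mu>0$. It follows that
\[
\EE|G_\Gamma(z;x,y)|^s\le\sum_k\EE|X_k|^s\le C\sum_{k\ge0}\ee^{-\mu(y-x+k)}.\qedhere
\]
\end{proof}

\begin{remark}\label{r:real}
For finite $\Gamma$ and fixed $E\in\RR$, the determinant $D_\Gamma(E)$ is a non-zero polynomial in the potential values. By Lemma~\ref{l:dens} it is almost surely non-zero. Fatou's lemma then extends Ineq.~\eqref{e:fm} to $z=E\in I$.
\end{remark}

\section{Exceptional energies}\label{s:exc}

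Continuity of $\gamma$ and compactness of $\cE$ were shown in Section~\ref{s:ap}. The next two propositions complete the proof of the first sentence of Theorem~\ref{t:exc}.

\begin{proposition}\label{p:kot}
The set $\cE$ has Lebesgue measure zero.
\end{proposition}

\begin{proof}
We use Kotani's theorem in the lattice version of \cite{Si}. It states that if the Lyapunov exponent of a bounded ergodic potential vanishes on a set of positive Lebesgue measure, then $V(0)$ is almost surely a function of $(V(x))_{x<0}$.

Suppose this were so. By martingale convergence,
\[
\sigma_j^2:=\EE\bigl\{\bigl(V_\omega(0)-\EE[V_\omega(0)\mid V_\omega(-j),\dots,V_\omega(-1)]\bigr)^2\bigr\}\to0 .
\]
Let $h_n$ be the differential entropy of $(V_\omega(1),\dots,V_\omega(n))$. The chain rule and the Gaussian upper bound for the entropy give $h_n\le\frac12\sum_{j=0}^{n-1}\ln(2\pi\ee\sigma_j^2)$. Hence $h_n/n\to-\infty$. But Lemma~\ref{l:dens} gives $h_n\ge-n\ln C_*$, a contradiction.
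\end{proof}

\begin{proposition}\label{p:ac}
The measure $N$ is absolutely continuous.
\end{proposition}

\begin{proof}
We use the formula of Birman and Solomyak \cite{BiS}. Let $A$ be bounded and self-adjoint, let $U$ be self-adjoint and of trace class, and let $t_1<t_2$. Then the signed measure
\[
B\mapsto\int_{t_1}^{t_2}\Tr\bigl(U\mathbf 1_B(A+tU)\bigr)\,\dd t
\]
is absolutely continuous; its density is the spectral shift function of the pair $A+t_2U$, $A+t_1U$. No sign condition on $U$ is needed.

Let $B$ be a Borel set of Lebesgue measure zero. Differentiating in $t_2$ shows that the trace above vanishes for almost every $t$. We take $U$ to be multiplication by $u$, $A=H_\omega-\omega_0U$ and $t=\omega_0$. By Fubini's theorem the stationary process $p(x)=\langle\delta_x,\mathbf 1_B(H_\omega)\delta_x\rangle$ satisfies
\[
\sum_xu(x)p(x)=0\qquad\text{almost surely}.
\]
Let $\nu$ be the spectral measure of the centred process $p(x)-N(B)$. Taking the variance gives $\int|\hat u|^2\,\dd\nu=0$. A Bernoulli shift has Lebesgue spectrum on the functions of mean zero, so $\nu$ is absolutely continuous. Since $\hat u\ne0$ almost everywhere, $\nu=0$. Thus $p(x)=N(B)$ almost surely.

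Now suppose that $N(B_0)>0$ for some Borel set $B_0$ of Lebesgue measure zero. Let $m_{x,y}(\cdot)=\langle\delta_x,\mathbf 1_{(\cdot)}(H_\omega)\delta_y\rangle$. We apply the above to $B=B_0\cap(-\infty,r]$ for all rational $r$. Almost surely, then, $m_{x,x}$ coincides with $N$ on $B_0$ for every $x$. Fix such an $\omega$ for which, in addition, $V_\omega(0),\dots,V_\omega(3)$ are distinct. This is possible by Lemma~\ref{l:dens}.

By the Cauchy--Schwarz inequality, $m_{x,y}$ has a real density $f_E(x,y)$ with respect to $N$ on $B_0$. For $N$-almost every $E\in B_0$ and all $x,y$ we have $f_E(x,y)=f_E(y,x)$, $f_E(x,x)=1$ and
\[
f_E(x+1,y)+f_E(x-1,y)=c_xf_E(x,y),\qquad c_x:=V_\omega(x)-E .
\]
Fix such an $E$ and put $b_x=f_E(x,x+1)$. The choices $y=x$ and $y=x\pm1$ give
\[
c_x=b_x+b_{x-1},\qquad c_xb_x=1+f_E(x-1,x+1)=c_xb_{x-1}.
\]
Hence $b_x^2=b_{x-1}^2$ for all $x$, and so $c_x\in\{0,2b_0,-2b_0\}$. This means that $V_\omega$ takes at most three values, a contradiction.
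\end{proof}

\section{Localization}\label{s:loc}

We pass from a fixed energy to all energies by the argument of \cite[Section~7]{ETV10}. That argument uses the independence of two boxes, which we replace by Lemma~\ref{l:ap}(ii). For a related derivation of dynamical localization see \cite{ESS}. Let $Q(x,y;I)$ denote the supremum in Ineq.~\eqref{e:dyn}. It equals the total variation $|m_{x,y}|(I)$ and is at most $1$.

\begin{proof}[Proof of Theorem~\ref{t:loc}]
We first prove Ineq.~\eqref{e:dyn}. Since $H_\omega$ is uniformly bounded and $\cE$ is closed, we may assume that $I$ is a compact interval. Choose an open interval $I_1\supset I$ and a compact interval $I_2\subset\RR\setminus\cE$ that contains the closure of $I_1$ in its interior. We may assume that $L=\lfloor|x-y|/3\rfloor$ is large. The intervals $\Lambda_v=[v-L,v+L]\cap\ZZ$, $v\in\{x,y\}$, are disjoint and lie in an interval with at most $5L+3$ sites.

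Let $g$ be one of the four functions $E\mapsto G_{\Lambda_v}(E;v,v\pm L)$. By Theorem~\ref{t:fm} and Remark~\ref{r:real}, there is $\mu>0$ with $\EE|g(E)|^{1/2}\le C\ee^{-\mu L}$ for $E\in I_2$. Put $a=\ee^{-\mu L/4}$. The Lebesgue measure of $\{E\in I_2:|g(E)|>a\}$ has mean at most $Ca^{7/2}$. We combine Markov's inequality with Lemma~\ref{l:ap}(ii) for small $\eps$. Outside an event of probability $Ca^{1/4}$, the following two statements hold:
\begin{enumerate}[(i)]
\item for each of the four functions $g$, the set $\{E\in I_2:|g(E)|>a\}$ has measure at most $a^3$;
\item $\dist(\spec H_{\Lambda_x},\spec H_{\Lambda_y})>4a$.
\end{enumerate}

Assume (i) and (ii), and let $E\in I_1$. By (ii) there is $v\in\{x,y\}$ with $\dist(E,\spec H_{\Lambda_v})>2a$. For $|E'-E|\le a^3$ the resolvent identity gives $|g(E')-g(E)|\le a/2$ for both functions $g$ belonging to $v$. If $|g(E)|>2a$, then $|g|>a$ on a subinterval of $I_2$ of length $2a^3$, contrary to (i). Hence $|G_{\Lambda_v}(E;v,v\pm L)|\le2a$.

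Let $\Lambda$ contain both intervals and their neighbouring sites, and let $(\psi_j)$ be an orthonormal basis of eigenvectors of $H_\Lambda$, with eigenvalues $E_j$. For each $E_j\in I_1$, the eigenvalue equation on $\Lambda_v$ shows that
\[
|\psi_j(v)|\le2a\bigl(|\psi_j(v-L-1)|+|\psi_j(v+L+1)|\bigr)
\]
for at least one $v\in\{x,y\}$. Since $\sum_j|\psi_j(v')|^2=1$ at every site $v'$, the Cauchy--Schwarz inequality gives
\[
\sum_{E_j\in I_1}|\psi_j(x)\psi_j(y)|\le8a .
\]
Thus $|\langle\delta_x,f(H_\Lambda)\delta_y\rangle|\le8a$ for all continuous $f$ with $|f|\le1$ and support in $I_1$. Letting $\Lambda\uparrow\ZZ$ we get $|m_{x,y}|(I_1)\le8a$. Altogether $\EE\,Q(x,y;I)\le8a+Ca^{1/4}$, which proves Ineq.~\eqref{e:dyn}.

We turn to the spectral statement. Let $I\subset\RR\setminus\cE$ be a compact interval. By Ineq.~\eqref{e:dyn} and the Borel--Cantelli lemma, almost surely $Q(x,y;I)$ decays exponentially in $y$ for every $x$. The RAGE theorem then shows that the spectrum in $I$ is pure point. Eigenvalues of $H_\omega$ are simple, so a normalized eigenfunction $\psi$ with eigenvalue in $I$ satisfies $|\psi(x)\psi(y)|\le Q(x,y;I)$. Choosing $x$ with $\psi(x)\ne0$ shows that $\psi$ decays exponentially.

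Countably many such intervals cover $\RR\setminus\cE$. Finally, $\EE\,m_{x,x}(\cE)=N(\cE)=0$ by Propositions~\ref{p:kot} and \ref{p:ac}. Hence $\mathbf 1_\cE(H_\omega)=0$ almost surely.
\end{proof}

\appendix
\section{Positivity of the Lyapunov exponent at all energies}\label{s:pos}

Here we prove that $\cE$ is empty in cases (a)--(c) of Theorem~\ref{t:exc}. We start with the simplest case.

\begin{proof}[Proof in case (c)]
Put $b=R\|u\|_1$ and let $\im z>0$. Write $D_{[1,n]}(z)=\prod_{j=1}^n(V(j)-a_j)$, where $a_j\in\CC$ depends only on $V(1),\dots,V(j-1)$. We have $\int_{-b}^b|v-a|^{-1/2}\,\dd v\le4\sqrt b$ for all $a\in\CC$. Lemma~\ref{l:dens} and integration over $V(n),\dots,V(1)$ give
\[
\EE|D_{[1,n]}(z)|^{-1/2}\le(4C_*\sqrt b)^n .
\]
By Jensen's inequality and \eqref{e:mean}, $\gamma(z)\ge-\ln(16C_*^2b)$. The right hand side is positive under (c), and the bound persists as $\im z\downarrow0$.
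\end{proof}

For the other two cases we fix $E$ with $\gamma(E)=0$ and derive a contradiction. For a potential $V$ define matrices in $\SL$ by
\[
A_x(V)=\begin{pmatrix}V(x)-E&-1\\1&0\end{pmatrix},\qquad\Phi_0=1,\qquad\Phi_{x+1}(V)=A_x(V)\Phi_x(V)\quad(x\in\ZZ).
\]
A solution of $(-\Delta+V)\psi=E\psi$ satisfies $\Phi_x(\psi(0),\psi(-1))^{\mathsf T}=(\psi(x),\psi(x-1))^{\mathsf T}$. We use the following theorem of Ledrappier \cite{Le}; see also \cite{AV}.

\begin{theorem}[\cite{Le}]\label{t:led}
Let $S$ be an invertible ergodic transformation of a standard probability space. Let $\mathcal B$ be a sub-$\sigma$-algebra with $S^{-1}\mathcal B\subset\mathcal B$ whose translates generate the full $\sigma$-algebra. Let $A$ be a $\mathcal B$-measurable map into $\SL$ such that $\ln\|A\|$ is integrable and the Lyapunov exponent of the cocycle is zero. Then every measurable family $(\nu_\omega)$ of probability measures on $\RR\mathrm P^1$ with $A(\omega)\nu_\omega=\nu_{S\omega}$ almost surely is $\mathcal B$-measurable, up to a null set.
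\end{theorem}

For a continuous cocycle over a homeomorphism of a compact metric space, such an invariant family always exists. One obtains it by disintegrating an invariant measure of the projective skew product with the prescribed marginal. Below, $S$ is the left shift.

\begin{proof}[Proof in case (b)]
We work on the space of potentials, with the law of $V_\omega$, and take an invariant family $\nu_V$ for $A_0$. Theorem~\ref{t:led} shows that $\nu_V$ is a function of $(V(x))_{x\ge0}$. Applied to the inverse cocycle over $S^{-1}$, it shows that $\nu_V$ is also a function of $(V(x))_{x<0}$. So there are measure-valued Borel maps $f_\pm$ such that, almost surely,
\begin{equation}\label{e:rigid}
A_2(V)A_1(V)A_0(V)\,f_-\bigl(V|_{x<0}\bigr)=f_+\bigl(V|_{x\ge3}\bigr).
\end{equation}
Let $\mathcal S\subset\RR^\ZZ$ be the set of potentials satisfying Eq.~\eqref{e:rigid}.

No probability measure on $\RR\mathrm P^1$ is invariant under all of $\SL$. The matrices that map one given measure to another therefore form a Haar null set, namely a coset of a proper closed subgroup or the empty set. With $c_j=V(j)-E$, three entries of $A_2A_1A_0$ are $-c_1$, $c_1c_0-1$ and $1-c_1c_2$. Hence $(c_0,c_1,c_2)\mapsto A_2A_1A_0$ is a local diffeomorphism where $c_1\ne0$. Regard $t\in\RR^3$ as a potential supported in $\{0,1,2\}$. It follows that for every $V$ the set $\{t:V+t\in\mathcal S\}$ is Lebesgue null. By Fubini's theorem, $\PP\{V_\omega+t\in\mathcal S\}=0$ for almost every $t$.

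On the other hand, by Wiener's lemma $u$ has a convolution inverse $u^{-1}\in\ell^1$. Thus $V_\omega+t=V_{\omega+\tau}$ with $\tau=u^{-1}*t$. The total variation distance between the laws of $\omega$ and $\omega+\tau$ is at most
\[
\sum_k\|\rho(\cdot-\tau_k)-\rho\|_{L^1}\le\operatorname{Var}(\rho)\,\|u^{-1}\|_1\|t\|_1 .
\]
So $\PP\{V_\omega+t\in\mathcal S\}\to1$ as $t\to0$, a contradiction.
\end{proof}

In case (a) we combine Theorem~\ref{t:led} with holonomies, as in \cite{BGV,AV,ADZ}. The additional ingredient is that the holonomies depend analytically on each coupling constant.

\begin{proof}[Proof in case (a)]
We work on $[-R,R]^\ZZ$, write $\Phi_x(\omega)=\Phi_x(V_\omega)$, and fix an invariant family $\nu_\omega$ for $A_0(V_\omega)$.

\emph{Step 1: holonomies.} For $|x|\ge2$, the entries of $\Phi_x$ are, up to sign, determinants $D_{\Lambda'}(E)$ over subintervals of an interval with $|x|$ sites. Since $\gamma(E)=0$, Proposition~\ref{p:ldt} gives for every $\delta>0$
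\begin{equation}\label{e:sub}
\PP\{\|\Phi_x\|>\ee^{\delta|x|}\}\le C\ee^{-c|x|}.
\end{equation}
In particular $\|\Phi_x\|$ grows subexponentially almost surely.

For a perturbation $W$ put $K_x=\Phi_x(V_\omega)^{-1}\Phi_x(V_\omega+W)$. A direct computation gives
\begin{equation}\label{e:K}
K_{x+1}=(1+W(x)\Pi_x)K_x,\qquad\Pi_x=-\Phi_x(\omega)^{-1}\begin{pmatrix}0&0\\1&0\end{pmatrix}\Phi_x(\omega).
\end{equation}
Here $\Pi_x^2=0$ and $\|\Pi_x\|\le\|\Phi_x\|^2$. So $K_x$ converges as $x\to\pm\infty$ whenever $W$ decays exponentially in that direction. For $W=t\,u(\cdot-k)$ we denote the limits by $K_\pm(t)$. They are entire functions of $t$ with determinant one and $K_\pm(0)=1$, and by Eq.~\eqref{e:K}
\begin{equation}\label{e:der}
K_+'(0)-K_-'(0)=\sum_{x\in\ZZ}u(x-k)\Pi_x .
\end{equation}

\emph{Step 2: invariance under holonomies.} Let $\omega^+$ be obtained from $\omega$ by setting $\omega_j=0$ for $j<0$. Then $|V_{\omega^+}(x)-V_\omega(x)|\le C\ee^{-\alpha x}$ for $x\ge0$. So
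\[
h(\omega)=\lim_{x\to+\infty}\Phi_x(\omega)^{-1}\Phi_x(\omega^+)
\]
exists almost surely, and $\ln\|h\|\le\sum_{x\ge0}\ln(1+C\ee^{-\alpha x}\|\Phi_x\|^2)$. This sum is integrable, by Ineq.~\eqref{e:sub} with $\delta=\alpha/4$ and the deterministic bound $\|\Phi_x\|\le C^x$. The conjugated cocycle
\[
h(S\omega)^{-1}A_0(V_\omega)h(\omega)=\lim_{x\to+\infty}\Phi_x\bigl((S\omega)^+\bigr)^{-1}\Phi_{x+1}(\omega^+)
\]
therefore has an integrable logarithm of the norm and Lyapunov exponent zero. It depends only on $(\omega_j)_{j\ge0}$. By Theorem~\ref{t:led}, the same is true of its invariant family $h(\omega)^{-1}\nu_\omega$.

Let $\omega'$ be obtained from $\omega$ by replacing $\omega_k$ with an independent copy, and put $t=\omega_k'-\omega_k$. If $k<0$, then $(\omega')^+=\omega^+$, and almost surely
\[
\nu_\omega=h(\omega)h(\omega')^{-1}\nu_{\omega'}=K_+(t)\nu_{\omega'} .
\]
If $k\ge0$, apply this to $S^j\omega$ with $j>k$ and use $\nu_{S^j\omega}=\Phi_j(\omega)\nu_\omega$. This gives $\nu_\omega=K_+(t)\nu_{\omega'}$ again. Interchanging the two directions of $\ZZ$ gives $\nu_\omega=K_-(t)\nu_{\omega'}$. Consequently, for almost every $\omega$ and every $k$, the matrix $g(t)=K_+(t)K_-(t)^{-1}$ preserves $\nu_\omega$ for a set of real $t$ of positive measure.

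\emph{Step 3: a linear relation for the square of a solution.} By Furstenberg's lemma \cite{Fu}, either the stabilizer of $\nu_\omega$ in $\SL$ is compact, or $\nu_\omega$ is carried by at most two points. In the first case the stabilizer is conjugate to a group of rotations, and in the second it permutes these points. In both cases there is $v\in\CC^2\setminus\{0\}$ such that $g^2v\in\CC v$ for all $g$ in the stabilizer.

The entire function $\det(v,g(t)^2v)$ thus vanishes on a set of positive measure, and hence identically. Differentiating at $t=0$ gives $\det(v,g'(0)v)=0$. Let $\psi$ be the solution with $(\psi(0),\psi(-1))^{\mathsf T}=v$. Then $\det(v,\Pi_xv)=-\psi(x)^2$, and Eq.~\eqref{e:der} yields
\begin{equation}\label{e:sq}
\sum_{x\in\ZZ}u(x-k)\psi(x)^2=0\qquad\text{for all }k\in\ZZ .
\end{equation}

\emph{Step 4: counting dimensions.} The function $\sum_ju(j)\zeta^j$ is holomorphic near the unit circle and not identically zero. Write it as $P(\zeta)\tilde P(\zeta)$, where $P(\zeta)=\sum_{j=0}^dP_j\zeta^j$ is a polynomial of degree $d$ with all its roots on the circle, and $\tilde P$ has no zeros near the circle. The Laurent coefficients of $1/\tilde P$ decay exponentially, while $\psi$ grows subexponentially. We may therefore convolve Eq.~\eqref{e:sq} with these coefficients, and we obtain
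\[
\sum_{j=0}^dP_j\psi(k+j)^2=0\qquad(k\in\ZZ).
\]
So $\psi^2$ lies in a complex vector space of dimension $d$ that does not depend on $\omega$. Since squaring is finite-to-one, $(\psi(0),\dots,\psi(4d+3))$ lies in a fixed semialgebraic set of real dimension at most $2d$.

The solution $\psi$ does not vanish at two consecutive sites. So there is a set $X\subset\{1,\dots,4d+2\}$ of $2d+1$ sites on which $\psi\ne0$. For $x\in X$,
\[
V_\omega(x)=E+\re\frac{\psi(x+1)+\psi(x-1)}{\psi(x)} .
\]
Hence $V_\omega|_X$ lies in a fixed semialgebraic subset of $\RR^X$ of dimension at most $2d$, which is a null set. There are finitely many choices of $X$. Thus $(V_\omega(1),\dots,V_\omega(4d+2))$ lies almost surely in a fixed Lebesgue null set, contrary to Lemma~\ref{l:dens}.
\end{proof}

\end{document}
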